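\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\vp}{\varphi}
\newcommand{\PV}{\,{\rm P}\!\!\int}
\newcommand{\qq}{\langle\bar q q\rangle}

\begin{document}
\title{Which diffused quark Fermi surfaces restore chiral symmetry in
confining dense matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauli blocking can restore chiral symmetry in cold matter that is still
confining. In the model with a linear Coulomb-like potential this has been
seen numerically for a rigid quark Fermi surface and for one family of
diffused surfaces. We treat general quark distributions $\rho(p)$
analytically and obtain a necessary and sufficient condition for restoration.
Every nonincreasing distribution with a fully occupied core of radius
$\sqrt{\sigma/10\pi}$, where $\sigma$ is the string tension, gives chirally
symmetric matter, whatever the shape and width of its surface. If instead
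$1-\rho(p)\propto p^a$ at small momenta, the symmetry is restored at large
density if and only if $a\ge a_c\simeq0.652$, where
$\pi a_c(a_c+2)\cot(\pi a_c/2)=2(a_c+1)$. In particular, it is never restored
when $\rho(0)<1$. The condensate is then asymptotic to $[1-\rho(0)]^{5/2}$
times its vacuum value.
\end{abstract}

\maketitle

\section{Introduction}

Does chiral symmetry have to be broken in cold matter as long as quarks are
confined? At large $N_c$ confinement survives to very large densities, and one
speaks of quarkyonic matter \cite{MP}. Its chiral properties cannot at present
be calculated in QCD. They can be studied in the model of Refs.~\cite{Y,AD},
where massless quarks interact through an instantaneous linear potential. This
interaction confines quarks and breaks chiral symmetry in the vacuum.

Glozman and Wagenbrunn solved the gap equation of this model numerically with
a rigid quark Fermi sphere. They found a second order transition to chirally
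symmetric confining matter at the Fermi momentum $p_0\simeq0.109\sqrt\sigma$
\cite{GW}. Related finite density calculations are in Refs.~\cite{GS,LS}.
Quarks bound in baryons do not have a sharp Fermi surface, however. For this
reason Glozman, Sazonov and Wagenbrunn \cite{GSW} considered the distribution
\begin{equation}
\rho(p)=\Theta(p_f-\Delta-p)+
\frac{\Theta(p-p_f+\Delta)}{e^{(p-p_f)/\Delta}+1}.
\label{family}
\end{equation}
They found a critical $p_f$ for each width $\Delta$ that they examined, and
concluded that restoration survives any reasonable diffusion. More recently
the transition has been obtained numerically at finite temperature \cite{GNW}.
An earlier approximate calculation with a quadratic potential and a different
thermal prescription had found only a steep drop of the condensate \cite{WK}.

The true quark distribution is unknown. It is therefore important to know
which of its properties decide the outcome. A numerical solution for one
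family cannot tell this, nor can it distinguish a very small condensate from a
vanishing one.

Here we answer the question analytically, for the same gap equation as in
Ref.~\cite{GSW}. We first reduce the nonlinear problem, for an arbitrary
$\rho$, to the sign of a quadratic form. We then prove restoration for all
monotonic distributions with a fully occupied core, with a bound that does not
depend on the surface at all. This contains the conclusion of
Ref.~\cite{GSW} for every $\Delta$. Without such a core the conclusion can
fail, and we find the exact exponent at which it does. For example, the
transition disappears if the step functions are removed from
Eq.~(\ref{family}) and only the Fermi function is kept. Finally, we calculate
the condensate that remains in such cases.

Several of the tools are known. The instability of the symmetric vacuum was
proved in Ref.~\cite{Y}, and our instability result extends it to a medium. A
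linear criterion for a nonlinear gap equation is known in the BCS theory
\cite{HHSS}. Convexity of an energy in the square of the unknown function is a
standard device \cite{BBL}. The identity (\ref{gsr}) below is the ground state
representation used for fractional Hardy inequalities \cite{FLS}.

\section{Overview of the gap equation in dense matter}

As in Refs.~\cite{GW,GSW}, we consider a homogeneous and isotropic liquid in
the mean field approximation, with a prescribed measurable distribution
$0\le\rho(p)\le1$. Pauli blocking enters through the weight $w_p=1-\rho(p)$.
The chiral angle, $|\vp_p|\le\pi/2$, obeys
\begin{equation}
A_pc_p-B_ps_p=0,\qquad s_p=\sin\vp_p,\quad c_p=\cos\vp_p,
\label{gap0}
\end{equation}
\begin{equation}
A_p=\frac12\int\frac{d^3k}{(2\pi)^3}V(\vec p-\vec k)\,w_ks_k,\qquad
B_p=p+\frac12\int\frac{d^3k}{(2\pi)^3}V(\vec p-\vec k)\,
(\hat p\cdot\hat k)\,w_kc_k ,
\end{equation}
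with $V(p)=8\pi\sigma/(p^2+\mu_{IR}^2)^2$. The terms of order $1/\mu_{IR}$
make the energy of an added quark infinite, whether or not $\vp$ vanishes.
They cancel in Eq.~(\ref{gap0}), and we work at $\mu_{IR}=0$. With the
notation $d\nu_p=w_p\,dp$, $0<p<\infty$, the condensate is
\begin{equation}
\qq=-\frac{N_c}{\pi^2}\int d\nu_p\,p^2s_p .
\end{equation}

The angular integrals
$K_l=(p^2k^2/\pi)\int d\Omega_k\,(\hat p\cdot\hat k)^l/|\vec p-\vec k|^4$ are
elementary. With $u=\ln(k/p)$,
\begin{equation}
K_0=\frac{1}{\sinh^2u},\qquad K_1=\frac{\cosh u}{\sinh^2u}-L,\qquad
L=\ln\frac{p+k}{|p-k|}={\rm arsinh}\frac1{|\sinh u|}.
\end{equation}
Both kernels are symmetric, and the angular integrals show that $0<K_1<K_0$.
For $k\ge2p$ one has $K_0\le Cp^2/k^2$ and $K_1\le Cp^3/k^3$. Here and below
$C$ denotes a constant whose value is unimportant. The difference
$D=K_0-K_1=L-2pk/(p+k)^2$ has the primitive $(k-p)L-2p^2/(p+k)$ in $k$. Hence
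\begin{equation}
\int_0^\infty D\,dk=4p,\qquad
\iint d\nu_pd\nu_k\,D\,|f_pf_k|\le4\int d\nu_p\,p\,w_pf_p^2 .
\label{D}
\end{equation}

Set $g=\sigma/2\pi$. The gap equation becomes
\begin{equation}
p^3s_p+g\PV d\nu_k\,(K_1s_pc_k-K_0c_ps_k)=0 .
\label{gap}
\end{equation}
The principal value means that we omit $|u|<\theta$ and let $\theta\to0$.
Equation (\ref{gap}) is the stationarity condition for the energy, counted
from the symmetric state,
\begin{equation}
E[\vp]=\int d\nu_p\,p^3(1-c_p)
+\frac g2\iint d\nu_pd\nu_k\,[K_1(1-c_pc_k)-K_0s_ps_k].
\label{E}
\end{equation}
By Eq.~(\ref{D}) this can also be written as
\begin{equation}
E=\int d\nu_p\,[p^3(1-c_p)-2gpw_ps_p^2]
+\frac g2\iint d\nu_pd\nu_k\,K_1[1-\cos(\vp_p-\vp_k)]
+\frac g4\iint dp\,dk\,D\,(w_ps_p-w_ks_k)^2 .
\label{E2}
\end{equation}
The first bracket is at least $(p^3-4gpw_p)(1-c_p)$, and the other integrands
are nonnegative. Thus $E$ is finite exactly when $\vp$ belongs to the space
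$X$ of bounded functions with
$$\int d\nu_p\,p^3f_p^2+\iint d\nu_pd\nu_k\,K_1(f_p-f_k)^2<\infty .$$
A solution will always mean a solution of finite energy, that is, $\vp\in X$
such that
\begin{equation}
\int d\nu_p\,p^3s_p\eta_p
+\frac g2\iint d\nu_pd\nu_k\,K_1\sin(\vp_p-\vp_k)(\eta_p-\eta_k)
=g\iint d\nu_pd\nu_k\,D\,c_p\eta_ps_k
\label{weak}
\end{equation}
for all $\eta\in X$. This is Eq.~(\ref{gap}) integrated with $\eta_pd\nu_p$.
All its terms converge absolutely, even if $\rho$ has jumps. Functions that
agree almost everywhere with respect to $\nu$ are identified.

\section{Criterion of chiral restoration for an arbitrary quark distribution}

The second variation of $E$ at $\vp=0$ is
\begin{equation}
Q[f]=\int d\nu_p\,p^3f_p^2+gS_w[f],\qquad
S_w[f]=\frac12\iint d\nu_pd\nu_k\,[K_1(f_p^2+f_k^2)-2K_0f_pf_k].
\label{Q}
\end{equation}
The bracket equals $K_1(f_p-f_k)^2-2Df_pf_k$. The sign of $Q$ settles the full
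nonlinear problem.

\medskip\noindent
{\bf (I)} {\it If $Q\ge0$ on $X$, then $\vp=0$ is the only solution of the gap
equation and the only minimum of $E$. Otherwise $E$ has a negative minimum.
The minimizer is unique up to an overall sign, solves the gap equation, does
not change sign, and has $\qq\ne0$.}
\medskip

We call the symmetry restored in the first case and broken in the second.

To prove (I), let $\vp$ be a solution. In Eq.~(\ref{weak}) take for $\eta$ the
function $\tan\vp$ truncated at $\pm n$. Both integrands on the left are
nonnegative, and on the right $|c_p\eta_p|\le|s_p|$. As $n\to\infty$ the right
side stays bounded, so $c_p>0$ almost everywhere. Apply Fatou's lemma on the
left and dominated convergence on the right. Since
$$\sin(\vp_p-\vp_k)(\tan\vp_p-\tan\vp_k)-(s_p-s_k)^2
=(c_k-c_p)\left(\frac{s_p^2}{c_p}-\frac{s_k^2}{c_k}\right)\ge0,$$
we obtain
\begin{equation}
Q[s]\le-\int d\nu_p\,p^3s_p^2\left(\frac1{c_p}-1\right)
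\le-\frac12\int d\nu_p\,p^3s_p^4 .
\label{key}
\end{equation}
For $Q\ge0$ this forces $\vp=0$. All other angles then have positive energy,
because
$$E[\vp]=\frac12Q[s]+\frac12\int d\nu_p\,p^3(1-c_p)^2
+\frac g4\iint d\nu_pd\nu_k\,K_1(c_p-c_k)^2 .$$

Now let $Q[f]<0$ for some $f$. Then a small multiple of $f$ has negative
energy. The replacement $(s,c)\to(|s|,|c|)$ does not increase $E$, so it is
enough to minimize over $0\le\vp\le\pi/2$. In terms of $v=s^2\in[0,1]$ the
functional (\ref{E}) is strictly convex. Indeed, $\sqrt{1-v}$ is strictly
concave, while $\sqrt{v_pv_k}$ and $\sqrt{(1-v_p)(1-v_k)}$ are concave.

A minimizing sequence $v_n$ is bounded in $L^2(e^{-p}dp)$. By Mazur's lemma we
can replace it by convex combinations that converge almost everywhere and
still minimize. Fatou's lemma in Eq.~(\ref{E2}) shows that the limit is a
minimizer. It minimizes over angles of any size, and so satisfies
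Eq.~(\ref{weak}). Strict convexity fixes $s^2$. A change of sign of $s$ would
raise the energy, since $K_0>0$. This proves (I).

Consider in particular a distribution of fixed shape, $w_p=W(p/p_f)$. Under a
rescaling of momenta the two terms of $Q$ scale as $p_f^4$ and $p_f^2$. The
symmetry is therefore broken exactly for $p_f<p_f^{cr}$, where
\begin{equation}
(p_f^{cr})^2=g\,\sup_{f\ne0}\frac{\max(0,-S_W[f])}{\int dx\,W(x)x^3f_x^2}.
\label{pc}
\end{equation}
There is at most one transition, and it is continuous. Indeed, below it we
have $Q[s]\ge-\tau\int d\nu\,p^3s^2$ with $\tau=(p_f^{cr}/p_f)^2-1$. Moreover,
$Q[s]\le0$ and Eq.~(\ref{D}) give $\int d\nu\,p^3s^2\le4g\int d\nu\,ps^2$.
Splitting the last integral at $p^2=8g$ yields $\int d\nu\,p^3s^2\le32g^2$.
By Eq.~(\ref{key}) every solution then obeys $\int d\nu\,p^3s^4\le64g^2\tau$.

It remains to find out when $p_f^{cr}$ is finite.

\section{Effects of diffusion outside a fully occupied core}

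If $\rho=1$ for $p<\sqrt{2\sigma/\pi}\simeq0.80\sqrt\sigma$, then
Eq.~(\ref{D}) already gives $Q\ge0$, with no other condition on $\rho$. For
monotonic distributions a much smaller core is sufficient.

\medskip\noindent
{\bf (II)} {\it Let $\rho$ be nonincreasing, with $\rho(p)=1$ for $p<R$. Then
chiral symmetry is restored whenever}
\begin{equation}
R\ge\sqrt{\frac{\sigma}{10\pi}}\simeq0.178\sqrt\sigma .
\label{core}
\end{equation}

We first derive a lower bound on $Q$. For a positive function $h$ put
$J(p,k)=K_1-K_0h_k/h_p$. Then
\begin{equation}
K_1(f_p^2+f_k^2)-2K_0f_pf_k=J(p,k)f_p^2+J(k,p)f_k^2
+K_0h_ph_k\left(\frac{f_p}{h_p}-\frac{f_k}{h_k}\right)^2 .
\label{gsr}
\end{equation}
Suppose that $ph_p$ is nonincreasing. For $k<p$ we have $J<K_1-K_0<0$. For
$k>p$,
$$J\ge K_1-e^{-u}K_0=\frac1{\sinh u}-{\rm arsinh}\frac1{\sinh u}>0 .$$
Thus $J$ has the sign of $k-p$, and for every nonincreasing $\rho$
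\begin{equation}
(w_k-w_p)\,J(p,k)\ge0 .
\label{sign}
\end{equation}
This inequality removes the shape of the Fermi surface from the problem.

We shall use only $h_p=1/[p(p^2+b)]$ with $b>0$, and $h_p=p^{-1-a}$ with
$0\le a<1$. In the first case
\begin{equation}
J=\frac{\partial}{\partial k}\left[-kL+\frac{2p^3}{p^2+b}
\ln\frac{|k^2-p^2|}{k^2+b}\right].
\label{prim}
\end{equation}
In the second case $J$ depends only on $k/p$ and is integrable apart from a
simple pole at $k=p$. In both cases $\int_{|u|>\theta}J\,dk$ converges as
$\theta\to0$ and is bounded in modulus by $C(p+p^3)$, uniformly in small
$\theta$. Integrate Eq.~(\ref{gsr}) over $|u|>\theta$ and drop its last term.
By Eq.~(\ref{sign}), $\int_{|u|>\theta}d\nu_k\,J$ is at least $-C(p+p^3)$ and
has a limit, possibly $+\infty$. Fatou's lemma then gives
\begin{equation}
Q[f]\ge\int d\nu_p\,U_pf_p^2,\qquad U_p=p^3+g\PV d\nu_k\,J(p,k).
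\label{U}
\end{equation}

To obtain (II), choose $h_p=1/[p(p^2+10R^2)]$. For $p>R$ use
Eq.~(\ref{sign}) to replace $w_k$ by $w_p$ on $k>R$. Then Eq.~(\ref{prim}) and
$L(p,R)\ge2R/p$ give, with $x=p^2/R^2>1$,
\begin{equation}
U_p\ge p^3+gw_p\PV_R^\infty J\,dk\ge
p^3\left[1-\frac{2gw_p}{R^2}F(x)\right],\qquad
F(x)=\frac1x-\frac1{x^2}+\frac1{x+10}\ln\frac{x-1}{11}.
\end{equation}
Condition (\ref{core}) says that $2g/R^2\le10$. So we only need $F<1/10$, that
is, positivity of
$$\Phi(x)=(x+10)\left(\frac1{10}-F\right)
=\frac x{10}-\frac9x+\frac{10}{x^2}-\ln\frac{x-1}{11}.$$
Its derivative is
$$\Phi'(x)=\frac{x^4-11x^3+90x^2-290x+200}{10x^3(x-1)} .$$
The numerator is convex, and equals $-10$, $-76$ and $32$ at $x=1$, $3$ and
$4$. Hence the minimum of $\Phi$ on $x>1$ lies in $[3,4]$. On this interval
$\Phi'\le32/540<0.06$, while $\Phi(4)=\ln(11/3)-49/40>0.07$. Therefore
$\Phi>0$, which proves (II).

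The rigid sphere is one of the distributions allowed in (II). Given the
numerical value of $p_0$ \cite{GW}, the radius (\ref{core}) thus exceeds the
best possible universal radius by at most a factor of about $1.6$.

For the family (\ref{family}) we have $R=p_f-\Delta$. For every width the
symmetry is restored at all $p_f\ge\Delta+\sqrt{\sigma/10\pi}$. It is broken
at all $p_f\le\Delta$, by the case $a=0$ of (III) below. We can also find the
asymptote of the critical line,
\begin{equation}
p_f^{cr}(\Delta)=\Delta+\frac{p_0}{\sqrt{1+e}}+o(1),\qquad\Delta\to\infty,
\label{asym}
\end{equation}
where $p_0/\sqrt{1+e}\simeq0.057\sqrt\sigma$.

To see this, compare $w$ with $w^\infty_p=\Theta(p-R)/(1+e)$ for $R>0$. The
two weights have the same space $X$, and
$0\le w_p-w_p^\infty\le p/4\Delta$. A constant factor in the weight is
equivalent to the same factor in $g$. Thus the critical radius for $w^\infty$
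is $R_\infty=p_0/\sqrt{1+e}$, and its quadratic form obeys
$Q^\infty[f]\ge(1-R_\infty^2/R^2)\int dp\,w_p^\infty p^3f_p^2$. In passing
from $w^\infty$ to $w$, only the term with $D$ can lower $Q$. It does so by at
most
$$g\int_R^\infty dp\,f_p^2\int_0^\infty dk\,D\,
\min\left(1,\frac{p+k}{4\Delta}\right).$$
The inner integral is $p$ times a bounded function of $p/\Delta$ that tends to
zero with its argument. It is therefore $o(1)\,p^3$, uniformly in
$p\ge R_\infty$. Hence, for any $\delta>0$ and large $\Delta$, the symmetry is
restored at all $R\ge R_\infty+\delta$.

At $R=R_\infty-\delta$ choose $f$ with $Q^\infty[f]<0$. Then $Q[f]<0$ for all
large $\Delta$, by dominated convergence. Any smaller positive $R$ is mapped
onto this one by a rescaling that increases both $\Delta$ and $g$, and this
keeps $Q[f]$ negative. Equation (\ref{asym}) follows.

\section{Diffusion that reaches the center of the Fermi sphere}

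Now let all levels with $p>0$ be partly empty. We take $w_p=W(p/p_f)$, where
$W$ is positive and nondecreasing for $x>0$. We say that $W$ has exponent
$a\in[0,\infty]$ if
$$\lim_{x\to0}\frac{W(tx)}{W(x)}=t^a\qquad\hbox{for all }t>0 .$$
This includes $W\sim Cx^a$, with or without logarithmic factors. If
$\rho(0^+)<1$, then $a=0$. For $a=\infty$ the limit is understood as $0$ for
$t<1$ and $\infty$ for $t>1$.

\medskip\noindent
{\bf (III)} {\it Let $a_c\simeq0.652$ be the unique zero in $(0,1)$ of}
\begin{equation}
I(a)=2-\pi\,\frac{a(a+2)}{a+1}\cot\frac{\pi a}2 .
\label{I}
\end{equation}
{\it If $a<a_c$, chiral symmetry is broken at every $p_f$. If $a>a_c$, it is
restored above a finite $p_f^{cr}$. The latter also holds whenever
$W(x)/x^{a_c}$ is nondecreasing near zero. In particular, if $W(x)=Cx^a$ near
zero, restoration occurs if and only if $a\ge a_c$.}
\medskip

The function $I$ arises as follows. For $h_p=p^{-1-a}$ write $J=J_a(t)$ with
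$t=k/p$. We claim that
\begin{equation}
\PV_0^\infty t^aJ_a(t)\,dt=I(a),\qquad0\le a<1 .
\label{mellin}
\end{equation}
The integrand is $t^a(K_1-K_0/t)+(t^a-1)K_0/t$, where
$$K_1-\frac{K_0}t=-\frac d{dt}(tL-2),\qquad
\frac{K_0}t=\frac d{dt}\frac2{1-t^2},\qquad
\frac d{dt}\left(L-\frac2t\right)=\frac2{t^2(1-t^2)} .$$
For $a>0$ we integrate by parts and use
$\PV_0^\infty2t^{a-1}dt/(1-t^2)=\pi\cot(\pi a/2)$. The first term gives
$$a\int_0^\infty t^a\left(L-\frac2t\right)dt
=-\frac{\pi a}{a+1}\cot\frac{\pi a}2 ,$$
and the second gives $2-\pi a\cot(\pi a/2)$. Their sum is $I(a)$. For $a=0$
the integral is $-2=I(0^+)$. Both $a\cot(\pi a/2)$ and $(a+2)/(a+1)$ are
positive and decreasing on $(0,1)$. Thus $I$ increases from $-2$ to $2$ and
has exactly one zero.

Let first $a<a_c$. For the weight $p^a$, insert $h_p=p^{-1-a}$ and
$f_p=h_p\chi(\ln p)$ into Eq.~(\ref{gsr}), with $\chi$ smooth and of compact
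support. We get
\begin{equation}
S_{p^a}[f]=I(a)\int\chi^2dy+
\frac12\iint\frac{[\chi(y)-\chi(z)]^2}{\sinh^2(y-z)}\,dy\,dz
\le I(a)\int\chi^2dy+\frac{\pi^2}6\int\chi'^2dy .
\end{equation}
Here we used $\int[\chi(y+u)-\chi(y)]^2dy\le u^2\int\chi'^2dy$. Since
$I(a)<0$, the result is negative when $\chi$ is stretched far enough. Fix such
an $f$ and move it to small momenta. With $\omega_t=w_{\lambda t}/w_\lambda$,
\begin{equation}
\frac{Q[f(\cdot/\lambda)]}{\lambda^2w_\lambda^2}
=\frac{\lambda^2}{w_\lambda}\int dt\,\omega_t\,t^3f_t^2+gS_\omega[f].
\label{scale}
\end{equation}
As $a<1$, we have $w_{2p}\le2w_p$ for all small $p$. Together with
monotonicity and $w\le1$, this gives $\omega_t\le C(1+t)$ and
$w_\lambda\ge\lambda/C$ for small $\lambda$. The first term in
Eq.~(\ref{scale}) therefore vanishes as $\lambda\to0$. The second tends to
$gS_{p^a}[f]<0$ by dominated convergence, because $f$ has compact support and
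$K_1=O(k^{-3})$. By (I), the symmetry is broken at every $p_f$.

Let now $a>a_c$. We use Eq.~(\ref{U}) with $h_p=p^{-1-a_c}$. For $x=p/p_f$,
\begin{equation}
U_p=p^3+gp\,W(x)Y(x),\qquad
Y(x)=-C_0+\int_0^\infty\left(\frac{W(tx)}{W(x)}-1\right)J_{a_c}(t)\,dt .
\end{equation}
Here $C_0=-\PV J_{a_c}dt=\int(t^{a_c}-1)J_{a_c}dt>0$, by
Eq.~(\ref{mellin}). The integrand in $Y$ is nonnegative by Eq.~(\ref{sign}).
Hence $Y\ge-C_0$ everywhere, and Fatou's lemma gives
$$\liminf_{x\to0}Y(x)\ge\int_0^\infty(t^a-t^{a_c})J_{a_c}(t)\,dt>0 .$$
Thus $Y\ge0$ below some $x_0$ that depends only on $W$. Consequently $U\ge0$
everywhere once $x_0^2p_f^2\ge gC_0$, and the symmetry is restored.

Finally, let $W(x)/x^{a_c}$ be nondecreasing for $x\le2x_0$. For $x<x_0$ and
$t<2x_0/x$, the difference $W(tx)/W(x)-t^{a_c}$ is zero or has the sign of
$J_{a_c}(t)$. Therefore
$$Y(x)\ge-\int_{2x_0/x}^\infty t^{a_c}K_1\,dt\ge-Cx^{2-a_c}.$$
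Also $W(x)\le Cx^{a_c}$, so $U_p\ge p^3(1-Cg/p_f^2)$ for $x<x_0$. For
$x\ge x_0$ we again use $Y\ge-C_0$. This completes the proof of (III).

The mechanism is visible in Eq.~(\ref{scale}). At a momentum scale $\lambda$
the kinetic cost of a quark-antiquark pair is of order $\lambda$, whereas its
interaction energy is of order $\sigma w_\lambda/\lambda$. For $a<1$ the
interaction dominates at small $\lambda$, however far away the Fermi surface
is. Only its sign matters there, and this sign changes at $a_c$.

\section{Quark condensate in an unsaturated Fermi sea}

If the lowest level is empty with probability $\epsilon=1-\rho(0^+)>0$, the
condensate never vanishes. Its size at large density is universal. Let $\qq$
refer to the nonnegative minimizer of (I), and let $\qq_0$ be its value in the
vacuum. Numerically, $\qq_0\simeq-0.0123\,\sigma^{3/2}$ for $N_c=3$
\cite{GNW}.

\medskip\noindent
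{\bf (IV)} {\it For any sequence of nonincreasing distributions with
$\epsilon>0$, where $\epsilon$ may vary along the sequence,}
\begin{equation}
\kappa\equiv\sigma\int_0^\infty
\frac{(w_p-\epsilon)\,p\,dp}{(p^2+\epsilon\sigma)^2}\to0
\qquad\hbox{\it implies}\qquad
\frac{\qq}{\epsilon^{5/2}\,\qq_0}\to1 .
\label{law}
\end{equation}

For a fixed shape $W$ with $W(0^+)=\epsilon$, one has $\kappa\to0$ as
$p_f\to\infty$. The condensate then tends to a nonzero constant. For the Fermi
function $\rho=1/(e^{(p-p_f)/\Delta}+1)$ we have
$\epsilon=1/(e^{p_f/\Delta}+1)$ and $w_p\le\epsilon e^{p/\Delta}$, so that
$$\kappa\le\frac{\pi\sqrt{\epsilon\sigma}}{2\Delta}
+\sigma\int_\Delta^\infty\frac{w_p\,dp}{p^3}.$$
This tends to zero as $p_f\to\infty$ at fixed $\Delta$. In place of a phase
transition one finds
\begin{equation}
\qq=\qq_0\,e^{-5p_f/2\Delta}\,[1+o(1)].
\label{FD}
\end{equation}

To derive (IV), set $\sigma=1$, measure momenta in units of $\sqrt\epsilon$
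and divide the weight by $\epsilon$. The energy keeps its form up to a factor
$\epsilon^3$, and the condensate acquires the factor $\epsilon^{5/2}$. The new
weight, again called $w$, is nondecreasing and bounded, though not uniformly
along the sequence. It satisfies $w\ge1$ and
$\int(w_p-1)p\,dp/(1+p^2)^2=\kappa$. With $H(p)=\int_p^\infty d\nu_k/k^3$ it
follows that
\begin{equation}
w_p\le1+2\kappa(1+p^2),\qquad w_p\le2p^2H(p),\qquad
H(p)\le\frac1{2p^2}+4\kappa\quad(p\ge1).
\label{wb}
\end{equation}
We must show that $m=\int d\nu\,p^2s$ tends to its value for $w=1$. We treat
bounded momenta first and the tail afterwards.

For small $\kappa$ we have $4gw_p\le p^2/2$ beyond a fixed momentum. Hence
$E\le0$ and Eq.~(\ref{E2}) give the uniform bound
\begin{equation}
\int d\nu_p\,p^3\vp_p^2+\iint d\nu_pd\nu_k\,K_1(\vp_p-\vp_k)^2\le C .
\label{apriori}
\end{equation}
Near the diagonal $K_1\simeq p^2/(p-k)^2$, so the minimizers are bounded in
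the Sobolev space $H^{1/2}$ on compact subintervals of $(0,\infty)$. Any
subsequence thus has a further subsequence that converges almost everywhere to
some $\vp^*\ge0$. By Fatou's lemma in Eq.~(\ref{E2}), the vacuum functional
$E_0$ obeys $E_0[\vp^*]\le\liminf\min E$.

For the opposite bound, multiply the vacuum minimizer $\vp^0$ by a smooth
cutoff $\zeta(p/\Lambda)$ that equals one below $\Lambda$ and zero above
$2\Lambda$. The integral $\int dk\,K_1(\zeta_p-\zeta_k)^2$ is at most $Cp$ and
tends to zero pointwise as $\Lambda\to\infty$. Dominated convergence then
gives $E_0[\zeta\vp^0]\to E_0[\vp^0]$. At fixed $\Lambda$ we also have
$E[\zeta\vp^0]\to E_0[\zeta\vp^0]$ as $\kappa\to0$. Indeed, $w\to1$ uniformly
on bounded intervals, and momenta above any $P>4\Lambda$ contribute at most
$C_\Lambda H(P)$. Therefore $\vp^*$ minimizes $E_0$, and $\vp^*=\vp^0$ by (I).
The contribution to $m$ from any bounded interval thus converges to its vacuum
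value.

To control the tail, insert into Eq.~(\ref{weak})
$$\eta_p=\frac{1-\zeta(p/P)}{p\,(1+p/\Lambda)^2},\qquad P\ge1 .$$
This function vanishes below $P$ and decreases above $2P$. Its derivatives of
order $j\le2$ are bounded by $Cp^{-1-j}$, uniformly in $P$ and $\Lambda$.
Replacing $\sin(\vp_p-\vp_k)$ by $\vp_p-\vp_k$ causes an error of at most
$C/P$, by Eq.~(\ref{apriori}). Since $0\le s\le\vp$, we find
$$\int d\nu_p\,p^3s_p\eta_p\le\frac CP+
g\limsup_{\theta\to0}\int d\nu_p\,\vp_p\Gamma_p,\qquad
\Gamma_p=\int_{|u|>\theta}d\nu_k\,[D\eta_k+K_1(\eta_k-\eta_p)].$$
Write $H_*=H(\max(p,P))$. The bracket is at most $K_0\eta_k$. The region
$k>2p$ therefore contributes at most $Cp^2H_*$ to $\Gamma_p$. The region
$k<p/2$ contributes at most $Cw_p$, and gives a positive contribution only if
$p>2P$.

The remaining region $p/2<k<2p$ matters only for $p>P/2$. There the term with
$D$ is at most $Cw_{2p}$. In the term with $K_1$ we write
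$w_k=w_p+(w_k-w_p)$. The first part is at most $Cw_p$, uniformly in $\theta$,
because the pole is odd. The second part is nonpositive for $p>4P$, since $w$
increases and $\eta$ decreases. For $p<4P$ its integral with $\vp_pd\nu_p$ is
at most
$$Cw_{8P}\int_0^{8P}\!\!\int_0^{8P}\frac{|w_k-w_p|}{|k-p|}\,dp\,dk
\le CPw_{8P}(w_{8P}-1),$$
which tends to zero with $\kappa$ at fixed $P$. Finally,
$w_p\le w_{2p}\le8p^2H_*$ for $p>P/2$, by Eq.~(\ref{wb}).

Collecting these bounds, using $\vp\le\pi s/2$ and letting
$\Lambda\to\infty$, we obtain
\begin{equation}
\int_{2P}^\infty d\nu_p\,p^2s_p\le C\int d\nu_p\,p^2s_pH_*+\frac CP+o(1).
\end{equation}
For each member of the sequence $H(p)=O(p^{-2})$, so the right side is finite
by Eq.~(\ref{apriori}). Thus $m<\infty$, and the tail is at most
$CH(P)m+C/P+o(1)$. Choosing one $P$ with $CH(P)\le1/2$ for small $\kappa$
shows that $m$ stays bounded. For any $P$ the upper limit of the tail is then
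at most $C/P$. Letting $P\to\infty$ proves (IV).

Equation (\ref{FD}) does not conflict with the thermal transition of
Ref.~\cite{GNW}, where antiquarks block levels too. At zero dynamical mass,
temperature $T$ and chemical potential $\mu$, the weight there is
$$1-n_p-\bar n_p=\frac{\sinh(p/T)}{\cosh(p/T)+\cosh(\mu/T)} .$$
It is increasing and has $a=1>a_c$. By (III), at each fixed $\mu/T$ the form
$Q$ is nonnegative above a finite temperature. The nonlinear thermal equation,
in which the occupation numbers depend on the dynamical mass, is outside the
scope of (I).

\section{Conclusions}

In the linearly confining model, the existence of a chiral restoration
transition is decided by the center of the quark Fermi sphere. For a monotonic
distribution a fully occupied core of radius $\sqrt{\sigma/10\pi}$ guarantees
restoration, with any shape and width of the surface. This turns the numerical
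observation of Ref.~\cite{GSW} into a general result. If the probability of an
empty level vanishes only as $p^a$, the transition exists for $a>a_c$ and is
absent for $a<a_c$. If that probability tends to $\epsilon>0$, a fraction
$\epsilon^{5/2}$ of the vacuum condensate survives at large density.

Saturation of the lowest quark levels has been proposed on other grounds as
the onset of quarkyonic matter \cite{sat}. In the present model it is also a
necessary condition for exact chiral restoration with a monotonic
distribution.

These results concern the homogeneous mean field gap equation with a
prescribed distribution, which is the setting of Refs.~\cite{GW,GSW}. They do
not determine that distribution from baryon dynamics, and they do not compare
the liquid with inhomogeneous states such as chiral spirals \cite{spiral}.

\end{document}
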